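\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\Sc}{\mathit{Sc}}
\newcommand{\uX}{\underline X}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\head}[1]{\par\medskip\noindent #1}

\title{Scalar Curvature of Uniformly Acyclic 5-Manifolds:\\
a Short Proof via Rips Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
Call a connected Riemannian manifold \emph{uniformly acyclic}, with
\emph{control function} $R(r)\ge r$, if every rational cycle of positive
dimension that lies in an $r$-ball bounds in the concentric $R(r)$-ball.
We give a short proof of the following theorem of Gromov [M.G.~2020].

\smallskip
{\sf Let $X$ be an oriented Riemannian manifold of dimension $m\le5$ with a
proper distance non-increasing map of non-zero degree to a complete oriented
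uniformly acyclic $m$-manifold. Then neither $X$ nor any warped torical
extension of $X$ has uniformly positive scalar curvature.}

\smallskip
In particular, closed aspherical manifolds of dimension $\le5$ carry no metrics
with $\Sc>0$, as was also proved by Chodosh and Li [C\&L~2024]. We obtain a rate
of decay for the scalar curvature as well, which is quadratic when $R$ is
linear. (The unconditional quadratic decay stated in section~7 of [M.G.~2020]
is false; see our section~6.)

All the analysis is contained in one lemma on $\mu$-bubbles, applied in
dimensions $5$, $4$, $3$ and $2$. The hard step of the earlier proofs is to
split a 3-manifold along minimal spheres and then to subdivide the resulting
manifolds with boundary. We replace this step by linear algebra on a Rips
complex of the universal covering.
\end{abstract}

\section{Weights in Place of $\mathbb T^\ast$-Extensions}

Manifolds are smooth, oriented and Riemannian. They have no boundary unless
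they are called domains or bands. Balls are closed unless stated otherwise.
Chains and homology have rational coefficients; uniform acyclicity over
$\mathbb Z$ implies that over $\Q$.

For a smooth function $\psi$ on a manifold $M$, put
$$\Sc_\psi(M)=\Sc(M)-2\Delta\psi-|\nabla\psi|^2 .$$
We say that $M$ is \emph{$\sigma$-positive} if $\Sc_\psi(M)>\sigma$ everywhere
for some $\psi$. This property passes to open subsets, to coverings and to
products with $\R^k$.

A \emph{warped $\mathbb T^N$-extension} of $X=(X,g)$, $N\ge0$, is the manifold
$X^\ast=X\times\mathbb T^N$ with a metric $g+\sum_i\phi_i^2dt_i^2$, where the
$\phi_i$ are smooth positive functions on $X$. For $\psi=\sum_i\log\phi_i$, the
warped product formula reads
$$\Sc(X^\ast)=\Sc_\psi(X)-\sum_i|\nabla\log\phi_i|^2 .$$
So $\Sc(X^\ast)>\sigma$ implies that $X$ is $\sigma$-positive, and we can forget
about the tori.

\head{1.A. {\it Example.}} {\sf A circle is never $0$-positive}, because
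$\Sc_\psi=-2\psi''\le0$ at a minimum point of $\psi$.

\head{\it Commentary.} $\Sc_\psi$ is Perelman's weighted scalar curvature
[G.P.~2002]. It is a well-known substitute for torical stabilization; compare
[OpenAI~2026a].

\section{Cutting by Stable $\mu$-Bubbles}

We use the following standard existence theorem: see [C\&L~2024,
Proposition~12], and [J.Z.~2021, Proposition~2.1] for $\psi=0$.

\head{\it Existence of $\mu$-Bubbles.} {\sf Let $Z$ be a compact band of
dimension $\le7$, that is, a compact manifold whose boundary is divided into two
non-empty unions of components $\partial_+$ and $\partial_-$. Let $\psi$ be
smooth on $Z$, and let $h$ be smooth in the interior of $Z$, with
$h\to\pm\infty$ at $\partial_\pm$. Consider the sets $\Omega$ of finite
perimeter that contain a neighbourhood of $\partial_+$ and miss a neighbourhood
of $\partial_-$, and fix one of them, $\Omega_0$. Then the functional
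$$\Omega\mapsto\int_{\partial\Omega}e^\psi-\int_Z(\chi_\Omega-\chi_{\Omega_0})\,h\,e^\psi$$
has a minimizer. Its boundary $\partial\Omega$, taken in the interior of $Z$, is
a smooth closed hypersurface.}

\head{2.A. {\it Cutting Lemma.}} {\sf Let $M$ be a $\sigma$-positive manifold
of dimension $2\le n\le5$. Let $\rho:M\to\R$ be $1$-Lipschitz on each component
of $M$, and let $\rho^{-1}[t,t+7]$ be compact. Then there is a smooth domain
$\Omega$, closed as a subset of $M$, such that
$$\{\rho\le t\}\subset\operatorname{int}\Omega,\qquad \Omega\subset\{\rho<t+7\},$$
and such that the closed (possibly empty or disconnected) manifold
$\partial\Omega$ is $(\sigma-1)$-positive in its induced metric.}

\head{\it Proof.} Approximate $0.95\,(\rho-t-3.5)$ to within $0.1$ by a smooth
function $s$ that has $|\nabla s|\le1$ and has $\pm\pi$ as regular values. Then
$Z=\{|s|\le\pi\}$ is a compact subset of $\{t<\rho<t+7\}$. In the interior of
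$Z$, the function $h=-\tan(s/2)$ satisfies
$$h^2-2|\nabla h|\ge-1 .$$
Let $\psi$ be such that $\Sc_\psi(M)>\sigma$. Let $\Omega$ be the union of the
set $\{s\le-\pi\}$, of the components of $Z$ on which $s<\pi$, and of a
minimizer in each component of $Z$ on which $s$ takes both values $\pm\pi$.

Let $Y=\partial\Omega$ have outward normal $\nu$, second fundamental form
$\mathrm{II}$ and mean curvature $H$. The first and second variations give
$H+\partial_\nu\psi=h$ and
$$\int_Y\big(|\nabla\xi|^2-Q\xi^2\big)e^\psi\ge0\ \text{ for all }\xi,\qquad
Q=|\mathrm{II}|^2+Ric(\nu,\nu)-\nabla^2\psi(\nu,\nu)+\partial_\nu h .$$
Substitute into $Q$ the identities
\begin{align*}
2Ric(\nu,\nu)&=\Sc(M)-\Sc(Y)+H^2-|\mathrm{II}|^2,\\
\nabla^2\psi(\nu,\nu)&=\Delta_M\psi-\Delta_Y\psi-H\partial_\nu\psi .
\end{align*}
This gives
$$\Sc_\psi(Y)+2Q=\Sc_\psi(M)+|\mathrm{II}|^2+h^2+2\partial_\nu h>\sigma-1 .$$
On each component of $Y$, a first eigenfunction $u>0$ of the second variation
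satisfies $-\Delta_Yu-\langle\nabla\psi,\nabla u\rangle\ge Qu$. Hence
\begin{align*}
\Sc_{\psi+\log u}(Y)&=\Sc_\psi(Y)-\frac2u\big(\Delta_Yu+\langle\nabla\psi,\nabla u\rangle\big)+|\nabla\log u|^2\\
&\ge\Sc_\psi(Y)+2Q>\sigma-1 .\qquad\text{QED.}
\end{align*}

\head{2.B. {\it Corollary.}} {\sf A closed connected $1$-positive surface has
diameter $<7$.}

\head{\it Proof.} Otherwise, apply 2.A with $t=0$ to the distance from an end
of a diameter. Then $\Omega$ is neither empty nor the whole surface. So
$\partial\Omega$ contains a $0$-positive circle, contrary to 1.A. QED.

\head{\it Commentary.} Nothing in this section is new. Descent by stable
hypersurfaces is due to Schoen and Yau [S\&Y~1979], and the use of the first
eigenfunction comes from [F-C\&S~1980] and [G\&L~1983]. The $\mu$-bubbles and
the proof of 2.B by means of a band are Gromov's [M.G.~2020], [M.G.~2023].

\section{Branches of Simply Connected 3-Manifolds}

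Let $M$ be a complete connected manifold with a base point $o$, and write
$|x|=d(o,x)$. A \emph{$t$-branch} is a connected component of the set
$\{|x|\ge t\}$. We call $M$ \emph{$\delta$-treelike}, $\delta>0$, if for all
$o$ and all $t\ge0$, any two points $x,y$ of one $t$-branch satisfy
$$d(x,y)\le(|x|-t)+(|y|-t)+\delta .$$

\head{3.A. {\it Branch Lemma.}} {\sf A complete simply connected $2$-positive
3-manifold is $21$-treelike.}

\head{\it Proof.} Let $x,y$ lie in a $t$-branch $U$. If $t\le7$, use
$d(x,y)\le|x|+|y|$. If $t>7$, apply 2.A to $\rho=|\cdot|$ and the interval
$[t-7,t]$. The resulting domain $\Omega$ contains $o$ and misses $U$. By 2.B,
the components of $\partial\Omega$ have diameters $<7$.

A generic path from $o$ to $x$ crosses $\partial\Omega$ an odd number of times.
So it crosses some component $S$ of $\partial\Omega$ an odd number of times. By
simple connectivity this parity is the same for all such paths, so $S$ separates
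$o$ from $x$. As $U$ is connected and misses $S$, the surface $S$ also separates
$o$ from $y$.

Since $|\cdot|>t-7$ on $S$, minimizing segments from $x$ and from $y$ to $o$
reach $S$ within lengths $|x|-t+7$ and $|y|-t+7$. Add the diameter of $S$. QED.

\head{\it Commentary.} This is the $\mu$-bubble form of the argument of Gromov
and Lawson [G\&L~1983, Corollary~10.11]. Versions of it appear in [C\&L~2024],
[C\&L\&L~2023] and [OpenAI~2026a].

\section{Rips Complexes and Filling Radii}

The 3-manifold that we shall have to fill need not be simply connected. We show
that it is enough to control its universal covering. Curvature plays no role in
this.

\head{4.A. {\it Filling Theorem.}} {\sf Let $Y$ be a closed connected manifold
of dimension $n\ge2$ whose universal covering $\tilde Y$ is $\delta$-treelike,
and put $\ell=\delta+2$. Triangulate $Y$ so finely that any two points of a
simplex are joined in it by a path of length $\le1$. Let $K\supset Y$ be the
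simplicial complex whose simplices are all the sets of vertices of diameter
$\le3\ell$. Then $[Y]$ vanishes in $H_n(K;\Q)$.}

\head{\it Proof.} Let $V\subset\tilde Y$ be the vertex set of the lifted
triangulation, and take $o\in V$. Let $P\supset\tilde Y$ be the \emph{Rips
complex} whose simplices are the subsets of $V$ of diameter $\le3\ell$. The deck
group $\Gamma$ acts freely on $V$ with finitely many orbits. So $P$ is locally
finite and finite-dimensional, and it has finitely many orbits of simplices.

\head{\it Step 1: pushing $P$ down the branches.} In each $t$-branch $U$ that
meets $V$, choose a vertex $e(U)$ nearest to $o$. Then $|e(U)|\le t+2$. Indeed,
otherwise a minimizing segment from $e(U)$ to $o$ contains a point of $U$ with
$|\cdot|=t+1$, and the unit ball around this point lies in $U$ and contains a
nearer vertex. Therefore
\begin{equation}\label{entrance}
d(x,e(U))\le|x|-t+\ell\qquad\text{for all }x\in U .
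\end{equation}
Define maps $q_j:V\to V$ by $q_{-1}\equiv o$ and, for $j\ge0$,
$$q_jv=\begin{cases}
v&\text{if }|v|<(j+1)\ell,\\
e(U),\text{ where $U$ is the $j\ell$-branch of $v$,}&\text{if }|v|\ge(j+1)\ell .
\end{cases}$$
For $j\ge0$ we have $|q_jv|<(j+1)\ell$ and $q_jq_{j+1}=q_j$. We claim that for
every simplex $\tau$ of $P$ and every $j\ge-1$:

\begin{itemize}
\item[(a)] {\sl $q_j\tau\cup q_{j+1}\tau$ is a simplex of $P$;}
\item[(b)] {\sl if $\tau$ has a vertex $v$ with $|v|\ge(j+4)\ell$, then $q_j$ is
constant on $\tau$.}
\end{itemize}

Both claims are clear for $j=-1$, since $q_0V$ lies in the $\ell$-ball around
$o$. Let $j\ge0$. Claim (b) holds because the segments from $v$ to the other
vertices of $\tau$ stay in $\{|x|\ge(j+1)\ell\}$. For (a), we first check that
for $v,w\in V$,
\begin{equation}\label{push}
d(v,w)\le3\ell\ \text{ and }\ |w|<(j+2)\ell\quad\Longrightarrow\quad d(q_jv,w)\le3\ell .
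\end{equation}
We may assume that $|v|\ge(j+1)\ell$, so that $q_jv=e(U)$. If $w\in U$, apply
\eqref{entrance}. If $w\notin U$, a minimizing segment from $v$ to $w$ contains
a point $x\in U$ with $|x|=j\ell$. Then $d(e(U),x)\le\ell\le d(v,x)$ by
\eqref{entrance}, and so $d(e(U),w)\le d(v,w)$. This proves \eqref{push}.

Now (a) follows by downward induction on $j$, since $q_j\tau=\tau$ for large
$j$. Suppose that $\tau'=q_{j+1}\tau$ is a simplex, and let $v,w\in\tau'$. By
\eqref{push}, $d(q_jv,w)\le3\ell$. By \eqref{push} for the pair $(w,q_jv)$, also
$d(q_jw,q_jv)\le3\ell$. So $q_j\tau'\cup\tau'=q_j\tau\cup q_{j+1}\tau$ is a
simplex.

\head{\it Step 2: finitely supported cocycles.} Let $C_k$ be the space of finite
oriented rational $k$-chains of $P$. Declaring the simplices orthonormal, we
identify $C_k$ with the space of finitely supported alternating cochains. The
coboundary $\partial^\ast:C_k\to C_{k+1}$ is then the transpose of $\partial$.
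We claim:
\begin{equation}\label{exact}
\text{\sl if $k\ge2$, $\alpha\in C_k$ and $\partial^\ast\alpha=0$, then $\alpha\in\partial^\ast C_{k-1}$.}
\end{equation}
Order $V$ linearly. By (a), the maps $q_j$ are simplicial, and the usual prism
formula gives $q_{j+1}^\ast\alpha-q_j^\ast\alpha=\partial^\ast\beta_j$, where,
for a simplex $v_0<\dots<v_{k-1}$,
$$\beta_j(v_0,\dots,v_{k-1})=\sum_{i=0}^{k-1}(-1)^i\,
\alpha(q_jv_0,\dots,q_jv_i,\ q_{j+1}v_i,\dots,q_{j+1}v_{k-1}).$$
By (b), both $q_j$ and $q_{j+1}$ are constant on all but finitely many
simplices. On such a simplex, each term has at most two distinct vertices among
its $k+1\ge3$ arguments, so it vanishes. Thus $\beta_j$ is finitely supported.

Take $J$ such that $\alpha$ is supported in $\{|v|<J\ell\}$. A vertex moved by
$q_J$ lies outside this set, and so does its image. Hence
$q_J^\ast\alpha=\alpha$. Since $q_{-1}^\ast\alpha=0$, we get
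$\alpha=\partial^\ast(\beta_{-1}+\dots+\beta_{J-1})$.

\head{\it Step 3: equivariance.} Each $C_k$ is a projective $\Q\Gamma$-module:
antisymmetrization makes it a direct summand of the span of the ordered
$k$-simplices, which $\Gamma$ permutes freely. We construct
$\Gamma$-equivariant linear maps $T_k:C_k\to C_{k-1}$, $k\ge2$, with
$$\partial^\ast T_k+T_{k+1}\partial^\ast=\mathrm{id}\quad\text{on }C_k ,$$
by downward induction, starting from $T_k=0$ for $k>\dim P$. The identity in
degree $k+1$ gives $\partial^\ast(\mathrm{id}-T_{k+1}\partial^\ast)=0$ on $C_k$.
So, by \eqref{exact}, the map $\mathrm{id}-T_{k+1}\partial^\ast$ takes values in
$\partial^\ast C_{k-1}$. By projectivity, it lifts to a map
$T_k:C_k\to C_{k-1}$.

Since there are finitely many orbits of simplices, $T_k$ moves supports by a
bounded distance. Hence its transpose $T_k^t$ also takes finite chains to finite
chains. It is equivariant, and
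$$T_n^t\,\partial+\partial\,T_{n+1}^t=\mathrm{id}\quad\text{on }C_n .$$
Let $z$ be the fundamental cycle of $Y$, and let $\tilde z\in C_n$ be obtained
by lifting each simplex of $z$ once. The covering map induces a
$\Gamma$-invariant simplicial map $p:P\to K$ with $p\tilde z=z$. Since
$\partial z=0$, the chain $\partial\tilde z$ is a sum of terms $\tau-g\tau$ with
$g\in\Gamma$. So $p\,T_n^t\,\partial\tilde z=0$, and
$$z=\partial\,(p\,T_{n+1}^t\tilde z).\qquad\text{QED.}$$

\head{4.B. {\it Corollary.}} {\sf Let $\uX$ be complete and uniformly acyclic
with control function $R$. Put $r_1=69$, $r_k=R(r_{k-1}+69)$ and $r=r_4$. Let
$Y$ be a closed $2$-positive 3-manifold, and let $f:Y\to\uX$ be a continuous map
that does not increase the lengths of curves. Then $f_\ast[Y]$ vanishes in the
$r$-neighbourhood of $f(Y)$.}

\head{\it Proof.} We may assume that $Y$ is connected. By 3.A, theorem 4.A
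applies with $3\ell=69$. Order the vertices, so that the simplices of $Y$ become
singular simplices. We extend $f$ to a chain map $F$ from the 4-skeleton of $K$
to the singular chains of $\uX$, such that the image of each $k$-simplex,
$k\ge1$, lies within $r_k$ of the image of one of its vertices.

Send each edge that is not in $Y$ to a minimizing segment. Let $\tau$ be a
$k$-simplex that is not in $Y$, $k\ge2$, and let $v$ be a vertex of $\tau$. The
cycle $F\partial\tau$ lies in the $(r_{k-1}+69)$-ball around $f(v)$. Take for
$F\tau$ a chain that it bounds in the concentric $r_k$-ball. Finally, apply $F$
to a 4-chain of $K$ with boundary $z$. QED.

\head{\it Commentaries.} (a) A bound like 4.B is the core of the
five-dimensional theorem. In [M.G.~2020, section~6], [C\&L~2024, section~6] and
[OpenAI~2026a], one first cuts $Y$ along a maximal system of stable minimal
surfaces. One then solves a second variational problem on the pieces, which have
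boundary: respectively, the Plateau problem, a free boundary $\mu$-bubble
problem, and a symmetric $\mu$-bubble problem on a smoothed double. The pieces
are reassembled at the end. Those arguments, like the foliations of
[L\&M~2023], give more, namely bounds on Uryson widths. The rational filling
bound is all that we need. Our proof of it uses no minimal surfaces, no boundary
value problems, no Gauss--Bonnet formula and no structure theory of 3-manifolds
or their fundamental groups.

(b) Step 1 adapts Rips's proof that the Rips complex of a hyperbolic group is
contractible [B\&H~1999, III.$\Gamma$.3]. Step 3 is the classical reason why
cohomology with group ring coefficients detects finite cohomological dimension
[K.B.~1982, VIII.6]. Their combination 4.A, and its use here, appear to be new.

(c) The closest earlier passages from $\tilde Y$ to $Y$ are in [C\&L\&L~2023]
and [A\&B\&P~2025]. The first deduces from a treelike covering that $\pi_1(Y)$
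is virtually free. The second asks whether the Uryson 1-width of $\tilde Y$
controls that of $Y$, and proves this for surfaces and for virtually cyclic
fundamental groups. Theorem 4.A avoids that question by asking only for a
rational filling.

\section{Proof of the Main Theorem}

We prove the theorem of the abstract in a local form, in which $X$ need not be
complete.

\head{5.A. {\it Main Theorem.}} {\sf For every control function $R$ and every
$\sigma>0$ there is a radius $\varrho=\varrho(R,\sigma)$ with the following
property. Let $\uX$ be a complete uniformly acyclic manifold of dimension
$1\le m\le5$ with control function $R$. Let $f$ be a proper length
non-increasing map of non-zero degree from an $m$-manifold $X$ to an open
$\varrho$-ball in $\uX$. Then $X$ is not $\sigma$-positive. In particular,
$\inf\Sc(X^\ast)\le\sigma$ for every warped $\mathbb T^N$-extension $X^\ast$
of $X$.

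If $R(r)\le A(r+1)$ for all $r$, and $\sigma\le1$, one can take
$\varrho=C/\sqrt\sigma$, where $C$ depends only on $A$.}

\head{\it Proof.} Multiply $X$ and $\uX$ by $\R^{5-m}$, and restrict the product
map to the pullback of an open $\varrho$-ball. This reduces the theorem to
$m=5$, with control function $2R$. Next, multiply all lengths by
$\lambda=\sqrt\sigma/2$. This reduces it to $\sigma=4$, with control function
$2\lambda R(r/\lambda)$. Under the hypotheses of the last assertion, this
function is at most $2A(r+1)$, whatever $\sigma$ is. So that assertion follows
from the first one.

Let, then, $m=5$, and suppose that $X$ is $4$-positive. Take $r$ from 4.B, and
put
$$L=R(3r+14)+1,\qquad\varrho=L+8 .$$
Since $H_5(\uX)=0$, the manifold $\uX$ is not compact. So there is a minimizing
unit speed geodesic $\gamma:[0,2L]\to\uX$ that starts at the centre $a$ of our
ball. Let $c=\gamma(L)$ and $b=\gamma(2L)$.

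\head{\it First cut.} Apply 2.A to $\rho_1=d(a,f(\cdot))$ on $X$, with $t=L$.
Since $f$ is proper, we get a compact domain $\Omega$ whose interior contains
$f^{-1}(a)$ and whose image misses $b$. Its boundary $W$ is $3$-positive, and
$L<\rho_1<L+7$ on $W$.

\head{\it Second cut.} Apply 2.A to $\rho_2=d(c,f(\cdot))$ on $W$, with
$t=2r+7$. This divides $W$ into two domains $W'$ and $W''$ with a common
$2$-positive boundary $Y$, such that
$$\rho_2<2r+14\ \text{ on }W',\qquad\rho_2>2r+7\ \text{ on }W''.$$
{\sl The set $f(W'')\supset f(Y)$ is at distance $>r$ from $\gamma$.} Indeed, let
$x\in W$ and $d(f(x),\gamma(s))\le r$. Then $|s-\rho_1(x)|\le r$. So
$|s-L|<r+7$, and $\rho_2(x)<2r+7$.

\head{\it Filling.} Triangulate $\Omega$ compatibly with these subsets, and
regard them as chains, with $\partial\Omega=W'+W''$ and $\partial W'=Y$. By 4.B,
$fY=\partial D$ for a 4-chain $D$ in the $r$-neighbourhood of $f(Y)$. In
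particular, $D$ misses $\gamma$.

The 4-cycle $fW'-D$ lies in the $(3r+14)$-ball around $c$. So it bounds a
5-chain $E$ in the $(L-1)$-ball around $c$, and this ball contains neither $a$
nor $b$. Now
$$\partial(f\Omega-E)=fW''+D$$
misses $\gamma$. Hence the local degree of the 5-chain $f\Omega-E$, that is, its
class in $H_5(\uX,\uX\setminus\{\gamma(s)\})=\Q$, does not depend on $s$. But it
equals $\deg f\ne0$ at $a$, and it equals $0$ at $b$. This is a contradiction.
QED.

\head{5.B. {\it Corollary.}} {\sf Let $\uX$ be a complete uniformly acyclic
manifold of dimension $m\le5$, and let $f:X\to\uX$ be a proper distance
non-increasing map of non-zero degree. Then $\inf\Sc(X^\ast)\le0$ for all warped
$\mathbb T^N$-extensions $X^\ast$ of $X$, including $X$ itself. Closed
aspherical manifolds of dimension $\le5$, orientable or not, have no metrics
with $\Sc>0$.}

\head{\it Proof.} For each $\sigma>0$, apply 5.A to the pullback of an open
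$\varrho(R,\sigma)$-ball.

For the second claim, let $f$ be the identity map of the universal covering.
This covering is uniformly acyclic. Indeed, up to deck transformations, all its
$r$-balls lie in one compact set, which contracts to a point within a larger
compact set. QED.

\head{5.C. {\it Decay Corollary.}} {\sf Let $\uX$ be as in 5.B, let $f:X\to\uX$
be any proper smooth map of non-zero degree, and let $\Sc(X^\ast)>0$. Let
$X_\varrho$ be the pullback of the open $\varrho$-ball around a point of $\uX$,
and put
$$\kappa(\varrho)=\frac{\inf_{X_\varrho}\Sc(X^\ast)}{\sup_{X_\varrho}\|df\|^2}.$$
Then $\kappa(\varrho)\to0$ as $\varrho\to\infty$, at a rate that depends only on
$R$. If $R(r)\le A(r+1)$, then $\varrho^2\kappa(\varrho)\le C^2$ for all
$\varrho\ge C$.}

\head{\it Proof.} Multiply the lengths in $X_\varrho$ by
$\sup_{X_\varrho}\|df\|$. Then $f$ does not increase lengths, and the infimum of
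$\Sc(X^\ast)$ over $X_\varrho$ becomes $\kappa(\varrho)$. By 5.A,
$\kappa(\varrho)\le\sigma$ as soon as $\varrho\ge\varrho(R,\sigma)$. In the
linear case, take $\sigma=C^2/\varrho^2$. QED.

\head{\it Commentary.} The plan of cutting twice and then filling a cycle that
is linked with a geodesic is that of [C\&L~2024] and [M.G.~2020]. It goes back
to an outline by Schoen and Yau [S\&Y~1987]. Here both cuts come from the same
lemma, so the linked cycle does not have to be constructed in advance.

\section{How Fast the Scalar Curvature Decays}

In section 7 of [M.G.~2020], the theorem of the abstract is restated in a
stronger form. Namely, for $X$ complete and otherwise under the hypotheses of
5.C, with an arbitrary control function, the quantity
$$\varrho^2\inf_{x\in B_{x_0}(\varrho)}\frac{\Sc(X^\ast,x)}{\|df(x)\|^2},
\qquad B_{x_0}(\varrho)\subset X,$$
is said to stay bounded as $\varrho\to\infty$. {\sl This is false, already for
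$N=0$ and $f=\mathrm{id}$.} Corollary 5.C differs from that statement in three
respects, and we give an example for each.

\head{6.A. {\it The rate depends on the control function.}} Let
$\Pi\subset\R^5\times\R$ be the graph of $x\mapsto s^2$, where $s=|x|$. Four of
its principal curvatures equal $2/\sqrt{1+4s^2}$, and the fifth is positive. So
$\Sc\ge48/(1+4s^2)$. On the $\varrho$-ball around the apex we have
$s^2\le\varrho$, and hence
$$\varrho^2\inf\Sc\ge\frac{48\varrho^2}{1+4\varrho}\to\infty .$$
Yet $\Pi$ is uniformly acyclic. Write its metric as $dt^2+s(t)^2d\theta^2$,
where $0<s'\le1$, and take an $r$-ball with centre $(t_0,\theta_0)$. If
$s_0=s(t_0)\ge2r$, the ball lies in the contractible set
$\{|t-t_0|\le r,\ \angle(\theta,\theta_0)\le2r/s_0\}$, which lies in the
concentric $3r$-ball. If $s_0<2r$, it lies in the contractible cap
$\{s\le3r\}$, whose diameter is at most $6r+18r^2$.

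Wang, Xie and Yu have shown that the decay on uniformly contractible manifolds
can in fact be arbitrarily slow [W\&X\&Y~2021].

\head{6.B. {\it Radii must be measured in the target.}} The projection
$\Pi\to\R^5$ is proper, has degree one and has $\|df\|\equiv1$. So the statement
above fails even for $\uX=\R^5$. For this map $\kappa(\varrho)$ is of order
$\varrho^{-2}$, so the quadratic rate in 5.C is sharp.

\head{6.C. {\it The pointwise ratio admits no local bound.}} Give
$(1,e^{2\varrho})\times\R^4$ the metric
$dt^2+t\,dy_1^2+dy_2^2+dy_3^2+dy_4^2$, which has $\Sc=1/(2t^2)$. The map
$f=(\log t,\,e^{-2\varrho}y)$ has $\|df\|=1/t$. It is a diffeomorphism onto a
slab in $\R^5$ that contains an open $\varrho$-ball. Here
$\Sc/\|df\|^2\equiv1/2$, however large $\varrho$ is.

\head{\it Remark.} These examples leave one weaker question open: for complete
$X$, must the pointwise ratio $\Sc(X^\ast,x)/\|df(x)\|^2$ have infimum zero? By
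5.C, it must when $\|df\|$ lies between two positive constants. We make no claim
in general. The argument of [M.G.~2020] does not treat this case either, since
it works with a distance non-increasing map and a constant lower bound on the
scalar curvature.

\section{Beyond Dimension Five}

Theorem 4.A holds in all dimensions, and the proof of 2.A works for $n\le7$. The
restriction $m\le5$ comes from 3.A, which has no four-dimensional analogue: the
universal covering of $S^2\times\mathbb T^2$ is not treelike.

Much stronger results in all dimensions have recently appeared in preprints:
rational inessentiality of closed manifolds with $\Sc>0$ [OpenAI~2026b], and
bounds on the Uryson width in codimension two [OpenAI~2026c]. Neither is used
above.

\section{References}

{\parindent0pt\parskip4pt

[A\&B\&P 2025] H. Alpert, A. Banerjee, P. Papasoglu, {\sl 1-Uryson width and
covers}, arXiv:2505.21126.

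[B\&H 1999] M. Bridson, A. Haefliger, {\sl Metric spaces of non-positive
curvature}, Springer, 1999.

[K.B. 1982] K. Brown, {\sl Cohomology of groups}, Springer, 1982.

[C\&L 2024] O. Chodosh, C. Li, {\sl Generalized soap bubbles and the topology of
manifolds with positive scalar curvature}, Ann. of Math. 199 (2024);
arXiv:2008.11888.

[C\&L\&L 2023] O. Chodosh, C. Li, Y. Liokumovich, {\sl Classifying sufficiently
connected PSC manifolds in 4 and 5 dimensions}, Geom. Topol. 27 (2023),
1635--1655.

[F-C\&S 1980] D. Fischer-Colbrie, R. Schoen, {\sl The structure of complete
stable minimal surfaces in 3-manifolds of non-negative scalar curvature}, Comm.
Pure Appl. Math. 33 (1980), 199--211.

[M.G. 2020] M. Gromov, {\sl No metrics with positive scalar curvatures on
aspherical 5-manifolds}, arXiv:2009.05332.

[M.G. 2023] M. Gromov, {\sl Four lectures on scalar curvature}, in Perspectives
in Scalar Curvature, vol.~1, World Scientific, 2023; arXiv:1908.10612.

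[G\&L 1983] M. Gromov, H. B. Lawson, {\sl Positive scalar curvature and the
Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES 58 (1983),
83--196.

[L\&M 2023] Y. Liokumovich, D. Maximo, {\sl Waist inequality for 3-manifolds
with positive scalar curvature}, in Perspectives in Scalar Curvature, vol.~2,
World Scientific, 2023.

[OpenAI 2026a] OpenAI, {\sl Spectral scalar curvature and Urysohn width in
dimension three}, preprint, October 2026, github.com/openai/math.

[OpenAI 2026b] OpenAI, {\sl Positive scalar curvature forces rational
inessentiality}, preprint, September 2026, ibid.

[OpenAI 2026c] OpenAI, {\sl Positive scalar curvature and uniform
codimension-two width} and {\sl Spectral scalar curvature and uniform Urysohn
width}, preprints, September and October 2026, ibid.

[G.P. 2002] G. Perelman, {\sl The entropy formula for the Ricci flow and its
geometric applications}, arXiv:math/0211159.

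[S\&Y 1979] R. Schoen, S.-T. Yau, {\sl On the structure of manifolds with
positive scalar curvature}, Manuscripta Math. 28 (1979), 159--183.

[S\&Y 1987] R. Schoen, S.-T. Yau, {\sl The structure of manifolds with positive
scalar curvature}, in Directions in Partial Differential Equations, Academic
Press, 1987.

[W\&X\&Y 2021] J. Wang, Z. Xie, G. Yu, {\sl Decay of scalar curvature on
uniformly contractible manifolds with finite asymptotic dimension},
arXiv:2101.11584.

[J.Z. 2021] J. Zhu, {\sl Width estimate and doubly warped product}, Trans. Amer.
Math. Soc. 374 (2021).
\par}

\end{document}
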